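# Measuring a Gravitational-Wave Background from Inflation with Null Energy Condition Violation under Unknown Noise Spectra: Guarantees for Taiji

Claude

*Autonomous unpublished manuscript*

**Abstract.** A violation of the null energy condition (NEC) during inflation can explain the pulsar timing signal, and it then predicts a flat stochastic gravitational-wave background (SGWB) at millihertz frequencies. Taiji has been forecast to measure the amplitude $P_{T,2}$ of this plateau three orders of magnitude more precisely than NANOGrav, assuming equal arms and identical, stationary noises of known shape. We show that the measurement is possible without these assumptions. The twelve readout and test-mass noises must be mutually uncorrelated, but their spectra may be arbitrary and may change between data segments. For any arm lengths, one quadratic statistic cancels all readout noise and leaves a bias of known sign, which reverses near 25 mHz. This gives two-sided confidence limits with a finite-sample coverage bound. Their width decreases as $T_{\rm obs}^{-1/3}$, and we prove that this rate is optimal in the band considered. For the fiducial signal, with foregrounds subtracted, the 90% interval has a full width of 0.51% with no knowledge of the noise spectra. It narrows to 0.22%, about 900 times tighter than NANOGrav, if the test masses are only known to meet their specification.

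## I. Introduction

Ground-based interferometers have made gravitational waves (GWs) an observational tool [1], and pulsar timing arrays have found evidence for an SGWB at nanohertz frequencies [2]. One proposed origin is a stage of NEC violation between two stages of slow-roll inflation [3, 4]. The resulting spectrum rises through the nanohertz band and then levels off, so it can be tested by the space-based detector Taiji [5].

Chen and Liu [6] studied this test with simulated data. They recovered $\log_{10}P_{T,2}=-1.4000^{+0.0002}_{-0.0003}$, a 90% interval of relative width about 0.12%. They took the arms to be equal and the noises to be identical and stationary, with known spectral shapes and two tightly constrained amplitudes. A single constellation cannot switch the SGWB off to check such a model.

This difficulty has a long history. Tinto, Armstrong and Estabrook [7] proposed a null channel as a noise monitor. Hogan and Bender [8] subtracted a multiple of its power from the mean Michelson power, using prior estimates of the noise. Sylvestre and Tinto [9] showed that spectra involving the null channel do not determine the noise in the sensitive channels. Unequal arms and noise levels have been treated with fixed spectral shapes [10, 11], and Taiji pipelines have recently been tested on simulated data [12]. The kinematic dipole has also been proposed as a way to separate signal from noise [13].

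The most flexible current analyses fit smooth splines to the noise [14–17]. Muratore, Gair and Speri [15] found that such freedom weakens SGWB constraints by one to two orders of magnitude unless the noise is known to better than a percent. Muratore *et al.* [18] obtained upper and lower bounds on the signal that need no spectral model. The gap between those bounds does not close with observing time.

In this paper, we prove that a rigid constellation determines the amplitude even when all twelve spectra are arbitrary non-negative functions of frequency and segment. For equal arms, our statistic is the Hogan–Bender estimator with its coefficient chosen to cancel the readout noise. What we add is its exact form for unequal arms, the use of the sign reversal of its bias, the coverage bound and the optimal rate. Our intervals are not narrower than the idealized one of Ref. [6]. The improvement is that precision of the same order holds under much weaker assumptions.

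Section II recalls the signal, and Sec. III describes the noise, response and foregrounds. Section IV constructs the limits and proves their properties. Section V evaluates them for Taiji. We set the speed of light to one.

## II. SGWB from NEC violation during inflation

Neglecting the first inflationary stage, the tensor spectrum of Ref. [4] is

$$
P_T=\frac{\pi w}{2}\left|H^{(1)}_{\nu}(w)\sin y+H^{(1)}_{\nu-1}(w)\left(\cos y-\frac{\sin y}{y}\right)\right|^2P_{T,2}, \tag{1}
$$

where $y=f/f_c$, $w=(2-n_T)y/2$ and $\nu=(3-n_T)/2$. At large $w$, the Hankel expansion gives $P_T=P_{T,2}[1+O(w^{-2})]$.

We use the fiducial values of Ref. [6]: $\log_{10}P_{T,2}=-1.4$, $\log_{10}(f_c/{\rm Hz})=-7.76$ and $n_T=1.9$. Then $w>10^4$ above 4 mHz, and the correction is negligible. The transfer function [19] adopted in Ref. [6] gives

$$
\Omega_{\rm GW}=\mathcal C P_{T,2},\qquad \mathcal C=\frac{22.5\,\Omega_m^2}{24H_0^2\tau_0^4k_{\rm eq}^2}=4.27\times10^{-7}. \tag{2}
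$$

The fiducial plateau is therefore $\Omega_{\rm GW}=1.70\times10^{-8}$. Including a foreground $\Omega_{\rm fg}=\mathcal C\phi(f)$, the one-sided strain spectrum is

$$
S_h=u(f)\,[P_{T,2}+\phi(f)],\qquad u(f)=\frac{3H_0^2\,\mathcal C}{2\pi^2f^3}. \tag{3}
$$

## III. Model components

### A. Taiji noise

The data are divided into segments. In each segment the arm lengths $L_{ij}=L_{ji}$ are constant and known. A *bin* is one Fourier frequency in one segment. As in Ref. [6], the Fourier coefficients are circular complex Gaussian variables, independent between bins. We normalize their variances to equal the spectral densities.

Let $x_{ij}=2\pi fL_{ij}\in(0,\pi)$, $c_{ij}=\cos x_{ij}$ and $s_{ij}=\sin x_{ij}$. In units of $L=3\times10^9$ m, the measurement at spacecraft $i$ of light from spacecraft $j$ is

$$
\eta_{ij}=e^{-ix_{ij}}p_j-p_i+o_{ij}+m_{ij}+e^{-ix_{ij}}m_{ji}+\eta^{\rm GW}_{ij}. \tag{4}
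$$

Here $p_i$, $o_{ij}$ and $m_{ij}$ are the laser, readout and test-mass noises. As in Refs. [6, 10, 18], the twelve noises $o_{ij},m_{ij}$ and the signal are mutually uncorrelated. The noise variances $O_{ij},M_{ij}\ge0$ are unknown and may differ in every bin.

The combination $r_{ij}=(e^{ix_{ij}}\eta_{ij}+\eta_{ji})/(2s_{ij})$ equals

$$
r_{ij}=-ip_i+\frac{e^{ix_{ij}}o_{ij}+o_{ji}+2c_{ij}m_{ij}+2m_{ji}}{2s_{ij}}+r^{\rm GW}_{ij}. \tag{5}
$$

Hence $\xi_i=r_{ij}-r_{ik}$, with $(i,j,k)$ cyclic, is free of laser noise [20]. Up to known factors, the $\xi_i$ are the Michelson channels $X,Y,Z$ of time-delay interferometry (TDI).

Two different $\xi_i$ share only one arm. Their noise covariance therefore follows directly from Eq. (5):

$$
\begin{aligned}
N_{ii}&=K_{ij}+K_{ik}-M_{ij}-M_{ik},\\
N_{ij}&=-c_{ij}K_{ij}-i\,\frac{O_{ij}-O_{ji}}{4s_{ij}},\\
K_{ij}&\equiv\frac{O_{ij}+O_{ji}+4M_{ij}+4M_{ji}}{4s_{ij}^2}.
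\end{aligned} \tag{6}
$$

For numerical forecasts only, we take equal arms, $x=f/f_*$ with $f_*=15.90$ mHz, and the design spectra of Ref. [6]:

$$
\begin{aligned}
O_{\rm d}&=O_0\,[1+(0.126/x)^4],\qquad O_0=7.11\times10^{-42}\,{\rm Hz}^{-1},\\
M_{\rm d}&=0.0220\,O_0\,[1+(0.503/x)^4]\,[1+(0.025/x)^2].
\end{aligned} \tag{7}
$$

The fiducial signal is then $S_h=430.6\,O_0/x^3$.

### B. Response to the background

Let $h_{nn}(l)$ be the strain projected on an arm of direction $\mathbf n$, at fractional distance $l$ from spacecraft $i$. Then $\eta_{ij}^{\rm GW}=(L_{ij}/2L)\int_0^1h_{nn}e^{-ix_{ij}l}dl$, and so

$$
r^{\rm GW}_{ij}=\frac{L_{ij}}{2Ls_{ij}}\int_0^1h_{nn}(l)\cos[x_{ij}(1-l)]\,dl. \tag{8}
$$

For an isotropic, unpolarized background, two points separated by $L\mathbf d$ have $\langle h_{nn}h^*_{n'n'}\rangle=S_h\kappa$, where

$$
\kappa=\tfrac12\big\langle W\cos(x\,\hat{\mathbf k}\cdot\mathbf d)\big\rangle_{\hat{\mathbf k}},\qquad
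W=2(\mathbf n\cdot\mathbf n'-\mu\mu')^2-(1-\mu^2)(1-\mu'^2). \tag{9}
$$

Here $x=2\pi fL$, $\mu=\hat{\mathbf k}\cdot\mathbf n$, $\mu'=\hat{\mathbf k}\cdot\mathbf n'$ and $|W|\le1$. It follows that $\langle\xi_i\xi_j^*\rangle=S_hR_{ij}+N_{ij}$. The response matrix $R$ is real, and it is continuous in the frequency and the arm lengths.

We now evaluate $R$ for equal arms, writing $c=\cos x$ and $s=\sin x$. The angular average is standard [21]. With $J_n=j_n(xd)/(xd)^n$, two points on the same arm have $\kappa_\parallel=4J_2$. On adjacent arms, with $l,l'$ measured from the common vertex, $d^2=l^2+l'^2-ll'$ and

$$
2\kappa_\angle=-\frac{J_0}{2}+J_1+\Big[\frac32-\frac{x^2(l+l')^2}{4}\Big]J_2-\frac{9x^2(l-l')^2}{4}J_3+x^4\Big(l-\frac{l'}2\Big)^2\Big(l'-\frac l2\Big)^2J_4 . \tag{10}
$$

Put $\sigma=l-\frac12$. The weights in Eq. (8) for the two ends of an arm are $\cos\frac x2\cos x\sigma\pm\sin\frac x2\sin x\sigma$. Let $I$ denote the double integral of $\kappa$ against the two weights named in its superscript. Then

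$$
4s^2R_{11}=2I_\parallel^{++}-2I_\angle^{++},\qquad 4s^2R_{12}=2I_\angle^{+-}-I_\parallel^{+-}-I_\angle^{--}.
$$

Using superscripts $c$ and $s$ for the weights $\cos x\sigma$ and $\sin x\sigma$, we obtain

$$
\begin{aligned}
R_A&\equiv2s^2(R_{11}-R_{12})=\tfrac34(1+c)(I_\parallel^{cc}-I_\angle^{cc})+\tfrac14(1-c)(I_\parallel^{ss}+I_\angle^{ss})-\tfrac32sI_\angle^{cs},\\
R_T&\equiv(1+c)(R_{11}+2R_{12})=\tfrac12I_\parallel^{ss}-I_\angle^{ss}.
\end{aligned} \tag{11}
$$

With $\sigma_\pm=\sigma\pm\sigma'$, the nonzero moments are $\langle\sigma_+^{2a}\sigma_-^{2b}\rangle=2(2a)!(2b)!/(2a+2b+2)!$. Expanding through order $x^6$ gives

$$
\begin{aligned}
I_\parallel^{cc}-I_\angle^{cc}&\simeq\frac3{10}-\frac{43x^2}{1680}+\frac{11x^4}{12096}-1.396\times10^{-5}x^6,\\
I_\parallel^{ss}+I_\angle^{ss}&\simeq\frac{x^4}{6720}-5.10\times10^{-6}x^6,\\
I_\angle^{cs}&\simeq-\frac{x^3}{2016}+\frac{23x^5}{362880},\qquad
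R_T\simeq\frac{x^4}{4032}\Big(1-\frac{31x^2}{360}\Big).
\end{aligned} \tag{12}
$$

To this order, and up to channel normalization, these reproduce the series of Adams and Cornish [10].

The combination needed below is

$$
G(x)=R_A-(2+c)R_T. \tag{13}
$$

Its sign can be certified. Each integral in Eq. (11) is a combination of averages of $W\cos xt$ or $W\sin xt$, with $t=\hat{\mathbf k}\cdot\mathbf d+\sigma_\pm$. Since $d\le1$,

$$
\langle t^8\rangle\le\sum_{j=0}^4\binom{8}{2j}\frac{\langle\sigma_\pm^{8-2j}\rangle}{2j+1}<2.07 .
$$

The Taylor remainder is therefore at most $1.04x^8/8!$ for each $I^{cc}$ or $I^{ss}$, and at most $0.48x^7/7!$ for $I^{cs}_\angle$. It follows that $G>0$ for $0<x\le7\pi/12$, and that $|G(\pi/2)-0.181|<0.01$. In particular,

$$
R_{12}(\pi/2)=-G(\pi/2)/6<-0.028 . \tag{14}
$$

Thus the signal cross-spectrum is nonzero at the frequency where the real part of the noise cross-spectrum must vanish.

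### C. Astrophysical foregrounds

We treat the foregrounds as isotropic, as in Ref. [6], and require only known bounds $\phi^-\le\phi\le\phi^+$ in each bin. Some upper bound is necessary, because an unrestricted foreground could imitate the signal.

The fiducial extragalactic foreground is $1.8\times10^{-9}(f/25\,{\rm Hz})^{2/3}$, which is 0.11% of the signal at 25 mHz. The white dwarf foreground of Ref. [6] averages to less than $10^{-5}$ of the signal over the windows used below.

## IV. Methodology

We first reduce the twelve unknown spectra to one. In each bin with all $c_{ij}\ne0$, define

$$
Q=-\sum_i|\xi_i|^2-2\sum_{i<j}\frac{{\rm Re}(\xi_i\xi_j^*)}{c_{ij}} . \tag{15}
$$

By Eq. (6), each $K_{ij}$ enters the mean of the first term with coefficient $-2$ and the mean of the second with coefficient $+2$. Hence, exactly,

$$
\langle Q\rangle=\Gamma S_h+M,\qquad M=\sum_{i\ne j}M_{ij}\ge0,\qquad
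\Gamma=-\sum_iR_{ii}-2\sum_{i<j}\frac{R_{ij}}{c_{ij}} . \tag{16}
$$

In a bin $k$ with $\Gamma_k\neq0$, the estimator $q_k=Q_k/(\Gamma_ku_k)$ therefore satisfies

$$
\langle q_k\rangle=P_{T,2}+b_k,\qquad b_k=\frac{M_k}{\Gamma_ku_k}+\phi_k . \tag{17}
$$

For equal arms, Eq. (11) gives $\Gamma=G/[c(1+c)]$, which changes sign at $f=1/(4L)=25$ mHz. Within our band, noise can only bias the estimate upward below this frequency and downward above it.

Let $b_k^-\le b_k\le b_k^+$ be whatever bounds are known. With no information on the noise, we may take $b_k^-=\phi_k^-$ where $\Gamma_k>0$ and $b_k^+=\phi_k^+$ where $\Gamma_k<0$. A ceiling on $M_k$ makes both bounds finite in every bin.

**Confidence limits.** Choose in advance a window of $m$ bins on which $b_k^+$ is finite. Let $\bar y$ be the mean of $y_k=q_k-b_k^+$, and let $\hat v=m^{-1}\sum(y_k-\bar y)^2$. For $0<z<\sqrt m$, set

$$
P_{\rm low}=\bar y-z\sqrt{\frac{\hat v}{m-z^2}} . \tag{18}
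$$

Define $P_{\rm up}$ on its own window, using $b_k^-$ and a plus sign. The variance is estimated from the data, so no noise template enters.

Write $v_k={\rm Var}\,q_k$, $V=\sum v_k$ and $n=V/\max v_k$. The last quantity is the effective number of bins. *For any noise spectra and any $0<\epsilon<1$,*

$$
\Pr(P_{\rm low}>P_{T,2})\le1-\Phi\big(z\sqrt{1-\epsilon}\big)+\frac{1.68}{\sqrt n}+e^{-\epsilon^2n/22}, \tag{19}
$$

*where $\Phi$ is the standard normal distribution function. The same bound holds for $\Pr(P_{\rm up}<P_{T,2})$.*

To prove this, put $Y_k=y_k-P_{T,2}$, whose mean $\mu_k$ is non-positive. The event $P_{\rm low}>P_{T,2}$ is equivalent to $\sum Y_k>z(\sum Y_k^2)^{1/2}$. It implies at least one of

$$
\sum(Y_k-\mu_k)>z\sqrt{(1-\epsilon)V},\qquad\qquad \sum Y_k^2\le(1-\epsilon)V. \tag{20}
$$

A centered Hermitian form in complex Gaussian variables can be written as $\sum_a\lambda_a(E_a-1)$, with independent unit exponentials $E_a$. Its cumulant of order $r\ge2$ is $(r-1)!\sum_a\lambda_a^r$. Therefore

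$$
|\langle(Y_k-\mu_k)^3\rangle|\le2v_k^{3/2},\qquad\langle(Y_k-\mu_k)^4\rangle\le9v_k^2 .
$$

The Cauchy–Schwarz inequality then gives $\langle|Y_k-\mu_k|^3\rangle\le3v_k^{3/2}$.

The Berry–Esseen theorem for independent summands [22] states that the distribution function of the standardized sum differs from $\Phi$ by at most $0.56\,V^{-3/2}\sum\langle|Y_k-\mu_k|^3\rangle$. Here this is at most $1.68/\sqrt n$. The first event in Eq. (20) thus contributes the first two terms of Eq. (19).

For the second event we use Maurer's argument for non-negative summands [23]. The moment bounds give

$$
\langle Y_k^4\rangle\le\mu_k^4+6\mu_k^2v_k+8|\mu_k|v_k^{3/2}+9v_k^2\le11(\mu_k^2+v_k)^2 ,
$$

where we used $8|\mu_k|v_k^{3/2}\le16\mu_k^2v_k+v_k^2$. So $Z_k=Y_k^2v_k/(\mu_k^2+v_k)$ obeys $0\le Z_k\le Y_k^2$, $\langle Z_k\rangle=v_k$ and $\langle Z_k^2\rangle\le11v_k^2$. Since $e^{-t}\le1-t+t^2/2$ for $t\ge0$, Markov's inequality yields, for $\lambda>0$,

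$$
\Pr\Big[\sum Z_k\le(1-\epsilon)V\Big]\le\exp\Big(-\lambda\epsilon V+\tfrac{11}2\lambda^2\sum v_k^2\Big).
$$

Minimizing over $\lambda$ and using $\sum v_k^2\le V^2/n$ gives the last term of Eq. (19). The upper limit follows by reversing signs.

For $z=1.70$, $\epsilon=0.025$ and $n\ge3\times10^5$, the right side of Eq. (19) is below 0.05. The interval $[P_{\rm low},P_{\rm up}]$ then has at least 90% coverage. The condition on $n$ says that no small set of bins dominates the variance.

**Optimal rate.** We next show that the interval closes without any noise information. Fix the triangle, and put $f_-=1/(4L_{\max})$ and $f_+=1/(4L_{\min})$. We assume the following:

- $R_{ij}(f_\pm)<0$ for $i\ne j$. By Eq. (14) and continuity, this holds for equal arms and for all sufficiently nearby triangles.
- The data lie in a closed band that contains $[f_-,f_+]$ in its interior and has $0<x_{ij}<\pi$.
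- $P_{T,2}>0$, the foreground is known and bounded, and the noise spectra are bounded by some unknown constant.
- The segment length grows faster than $T_{\rm obs}^{1/3}$, so that the windows below are resolved.

*Then both limits can be brought within $O(T_{\rm obs}^{-1/3})$ of $P_{T,2}$ in probability, with $n\to\infty$. If the true spectra are also bounded away from zero, no confidence set based on these TDI data and valid for all bounded spectra shrinks faster.*

For the first claim, use the window $(f_--\delta,f_-)$ for $P_{\rm up}$ and $(f_+,f_++\delta)$ for $P_{\rm low}$. On both, $\chi\equiv\min|c_{ij}|$ is $O(\delta)$. All $c_{ij}$ are positive on the first window and negative on the second. For small $\delta$, Eq. (16) therefore gives $\Gamma\ge a/\chi$ and $\Gamma\le-a/\chi$ respectively, for some constant $a>0$.

The noise bias thus has the required sign and is $O(\delta)$. The coefficients of $Q/\Gamma$ are bounded, so $v_k$ is bounded above. Since $q_k$ is a form in three variables, $v_k\ge\langle q_k\rangle^2/3$, so $v_k$ is also bounded below. Hence $n$ is of order $T_{\rm obs}\delta$, and each limit differs from $P_{T,2}$ by $O(\delta)+O((T_{\rm obs}\delta)^{-1/2})$. Taking $\delta\propto T_{\rm obs}^{-1/3}$ proves the claim.

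For the second claim, change the amplitude by $\Delta$ and the noise by

$$
\begin{aligned}
\delta K_{ij}&=\Delta\,uR_{ij}/c_{ij},\\
\delta M_{ij}=\delta M_{ik}&=\tfrac12(\delta K_{ij}+\delta K_{ik}+\Delta\,uR_{ii}),\\
\delta O_{ij}=\delta O_{ji}&=2s_{ij}^2\,\delta K_{ij}-2(\delta M_{ij}+\delta M_{ji}).
\end{aligned} \tag{21}
$$

By Eq. (6), this leaves the whole TDI covariance unchanged. All the changes are $O(|\Delta|/\chi)$. The new spectra therefore stay within a factor of two of the old ones, except on a frequency set of length $O(|\Delta|)$. On that set we leave the noise as it was.

The two data distributions now differ in $O(T_{\rm obs}|\Delta|)$ bins. The covariance is uniformly positive definite, so each such bin contributes $O(\Delta^2)$ to the Kullback–Leibler divergence $D_{\rm KL}$. For $\Delta=a'T_{\rm obs}^{-1/3}$ with $a'$ small, $D_{\rm KL}\le1/8$. By Pinsker's inequality, the total variation distance is then at most $1/4$.

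Under the true distribution, a valid 90% set contains $P_{T,2}$ with probability at least 0.9 and $P_{T,2}+\Delta$ with probability at least 0.65. It contains both with probability at least 0.55, which proves the claim. This last step is Le Cam's two-point method [24].

## V. Result and discussion

We evaluate the limits for the fiducial detector and signal, first with the foregrounds subtracted. All numbers follow from the formulas above, and no simulated data are used.

Form the usual $A,E,T$ combinations of the $\xi_i$. Rescale $A$ and $E$ by $\sqrt2\,s$, and $T$ by $\sqrt{1+c}$. These channels are independent, with powers

$$
\begin{aligned}
C_A=C_E&=S_hR_A+(2+c)O_{\rm d}+4(1+c+c^2)M_{\rm d},\\
C_T&=S_hR_T+O_{\rm d}+2(1-c)M_{\rm d}.
\end{aligned} \tag{22}
$$

In this basis, $c(1+c)Q=\frac12(|A|^2+|E|^2)-(2+c)|T|^2$. The relative bias and relative variance per bin are therefore

$$
\tilde b=\frac{6c(1+c)M_{\rm d}}{S_hG},\qquad
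\tilde v=\frac{C_A^2/2+(2+c)^2C_T^2}{(S_hG)^2}. \tag{23}
$$

For comparison, exactly known noise would give a Fisher information per bin on $\ln P_{T,2}$ of $F=2(S_hR_A/C_A)^2+(S_hR_T/C_T)^2$.

**Table I.** Per-bin quantities from Eqs. (7), (11)–(13), (22) and (23).

| $12x/\pi$ | $f$ (mHz) | $G$ | $S_hG/O_0$ | $10^4\,\tilde b$ | $\tilde v$ | $F$ |
|---|---|---|---|---|---|---|
| 1 | 4.2 | 0.440 | 10550 | 3.5 | 0.501 | 2.00 |
| 2 | 8.3 | 0.410 | 1230 | 3.2 | 0.503 | 1.99 |
| 3 | 12.5 | 0.364 | 324 | 5.8 | 0.510 | 1.96 |
| 4 | 16.7 | 0.307 | 115 | 9.1 | 0.526 | 1.92 |
| 5 | 20.8 | 0.244 | 46.9 | 9.4 | 0.561 | 1.82 |
| 6 | 25.0 | 0.181 | 20.2 | 0 | 0.637 | 1.66 |
| 6.5 | 27.1 | 0.152 | 13.3 | −11.4 | 0.708 | 1.54 |
| 7 | 29.1 | 0.124 | 8.67 | −29.4 | 0.823 | 1.40 |

As in Ref. [6], we take 94 segments of 11.5 days. This gives $T_{\rm obs}f_*=1.485\times10^6$ bins per unit $x$. We use the windows $W_1=(\pi/12,\pi/2)$ and $W_2=(\pi/2,7\pi/12)$. Simpson's rules applied to Table I give the averages in Table II. Each window has $n>3\times10^5$, so $z=1.70$ guarantees 90% coverage.

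**Table II.** Window averages.

| Window | Bins $m$ | Mean $\tilde b$ | Mean $\tilde v$ | Relative standard error |
|---|---|---|---|---|
| $W_1$ | $1.94\times10^6$ | $6.1\times10^{-4}$ | 0.532 | $5.2\times10^{-4}$ |
| $W_2$ | $3.89\times10^5$ | $-12.5\times10^{-4}$ | 0.715 | $13.6\times10^{-4}$ |
| $W_1\cup W_2$ | $2.33\times10^6$ | $3.0\times10^{-4}$ | 0.563 | $4.9\times10^{-4}$ |

Table III shows the resulting limits for three states of knowledge about the test masses. In every case the six readout spectra are completely unknown. The gain is the ratio of interval widths in $\ln P_{T,2}$, relative to the NANOGrav result $P_{T,2}=4.3^{+4.9}_{-3.0}\times10^{-2}$ of Ref. [6].

**Table III.** Expected 90% limits relative to the true amplitude, with the window used for each.

| Knowledge of $M$ | Lower limit | Upper limit | Full width | Gain |
|---|---|---|---|---|
| $M=6M_{\rm d}$ | −0.083% ($W_1\cup W_2$) | +0.083% ($W_1\cup W_2$) | 0.17% | ≈1200 |
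| $0\le M\le6M_{\rm d}$ | −0.089% ($W_1$) | +0.134% ($W_1\cup W_2$) | 0.22% | ≈900 |
| None | −0.36% ($W_2$) | +0.15% ($W_1$) | 0.51% | ≈390 |

If the foregrounds are only known to lie between zero and their fiducial values, with arbitrary shapes, each width grows by at most 0.08 percentage points.

Ignorance of the readout noise costs very little. The mean of $F$ over $W_1\cup W_2$ is 1.85, so the Cramér–Rao error on this band with exactly known noise is $4.8\times10^{-4}$. Our standard error exceeds it by 2%. The gain of about three orders of magnitude found in Ref. [6] thus needs only a ceiling on the total test-mass noise. This is compatible with the large losses found in Ref. [15], which perturbs the TDI spectra directly, whereas we retain the link structure of Eq. (4).

The last row of Table III improves on the model-free strategy of Ref. [18], which bounds the noise in $X$ by that in the null channel $\zeta=\sum\xi_i$. For equal arms, Eq. (5) shows that the best such bound is $N_{11}\le N_\zeta/(1-c)^2$. The resulting lower limit falls short of the true amplitude by a fraction of at least

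$$
\frac{3(2+c)\,O_{\rm d}}{(1-c)\,S_hR_A}. \tag{24}
$$

The minimum is about 2%, near 2.6 mHz, however long one observes. Our shortfall is 0.36%, including statistical error, and it tends to zero with observing time.

The same comparison applies to detection. The floor in Eq. (24) corresponds to $\Omega_{\rm GW}\simeq3.5\times10^{-10}$. For a weak signal, we drop the signal terms from Eq. (22) and find a standard error on $W_2$ of $3.0\times10^{-4}$ times the fiducial amplitude. The expected $P_{\rm low}$ is then positive once $\Omega_{\rm GW}\gtrsim3\times10^{-11}$, or $P_{T,2}\gtrsim7\times10^{-5}$. This is an order of magnitude below the floor.

Our lower limit is also close to the best possible on this band. Consider an amplitude smaller by the fraction $\tilde\Delta=0.003$, and try to hide the change by adjusting the two noise levels in Eq. (22). This succeeds exactly except in two places. Just below $\pi/2$, over a width of 0.02 in $x$, the readout noise would become negative, and there we leave the noise unchanged. Above $\pi/2$, where $|\tilde b|<\tilde\Delta$, we set the test-mass noise to zero and optimize the readout noise. To second order in $\tilde\Delta$,

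$$
2D_{\rm KL}=T_{\rm obs}f_*\left[0.02\,F(\pi/2)\tilde\Delta^2+\int_{W_2}\frac{(\tilde\Delta-|\tilde b|)_+^2}{\tilde v}\,dx\right]\simeq2.6<1.645^2 . \tag{25}
$$

In the Gaussian approximation to the log-likelihood ratio, no 5% test rejects this alternative more than half the time. A valid lower limit must therefore have a median shortfall of at least about 0.30%, compared with our 0.36%.

Several assumptions of Ref. [6] remain. The most important is that the twelve noises are uncorrelated. Suppose the two readout noises on each spacecraft have a real correlation coefficient $\varrho$. By Eqs. (5) and (15), the estimate at 25 mHz then shifts by the fraction $3\varrho O_{\rm d}/(2S_hG)\simeq0.07\varrho$. For the two test masses, the shift is $6\varrho M_{\rm d}/(S_hG)\simeq0.007\varrho$. Bounds on such correlations can be included in $b_k^\pm$, but they must come from the instrument.

We also assume that resolved sources have been removed, and we neglect spectral leakage and arm motion within a segment. Errors in the calibration or in $\mathcal C$ rescale $P_{T,2}$ and are not included. As in Ref. [6], the plateau does not constrain $f_c$ or $n_T$.

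In conclusion, Taiji can measure the plateau predicted by NEC violation without a template, a smoothness prior or a long-term stationarity assumption for any of its twelve noise spectra. Their positivity, together with the sign reversal at 25 mHz, determines $P_{T,2}$ to half a percent. A ceiling on the test-mass noise recovers most of the precision of the idealized forecast.

## References

[1] B. P. Abbott *et al.*, Phys. Rev. Lett. **116**, 061102 (2016).

[2] G. Agazie *et al.*, Astrophys. J. Lett. **951**, L8 (2023).

[3] Y. Cai and Y.-S. Piao, Phys. Rev. D **103**, 083521 (2021).

[4] G. Ye, M. Zhu and Y. Cai, JHEP **02**, 008 (2024).

[5] W.-H. Ruan, Z.-K. Guo, R.-G. Cai and Y.-Z. Zhang, Int. J. Mod. Phys. A **35**, 2050075 (2020).

[6] Z.-C. Chen and L. Liu, arXiv:2404.08375.

[7] M. Tinto, J. W. Armstrong and F. B. Estabrook, Phys. Rev. D **63**, 021101 (2001).

[8] C. J. Hogan and P. L. Bender, Phys. Rev. D **64**, 062002 (2001).

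[9] J. Sylvestre and M. Tinto, arXiv:gr-qc/0308085.

[10] M. R. Adams and N. J. Cornish, arXiv:1002.1291.

[11] O. Hartwig, M. Lilley, M. Muratore and M. Pieroni, arXiv:2303.15929.

[12] Y. Jiang and Q.-G. Huang, arXiv:2601.00169; Q. Liang, J. Chen, M. Du and H.-K. Guo, arXiv:2608.11276.

[13] J. Fumagalli, G. Cusin, C. Pitrou and G. Tasinato, arXiv:2604.08968.

[14] Q. Baghi *et al.*, JCAP **04**, 066 (2023).

[15] M. Muratore, J. Gair and L. Speri, arXiv:2308.01056.

[16] A. Santini *et al.*, arXiv:2507.06300.

[17] N. Karnesis, Q. Baghi, J.-B. Bayle and N. Galanis, arXiv:2601.19741; N. Aimen *et al.*, arXiv:2608.20629.

[18] M. Muratore, O. Hartwig, D. Vetrugno, S. Vitale and W. J. Weber, arXiv:2207.02138.

[19] M. S. Turner, M. J. White and J. E. Lidsey, Phys. Rev. D **48**, 4613 (1993).

[20] G. Giampieri, R. W. Hellings, M. Tinto and J. E. Faller, Opt. Commun. **123**, 669 (1996).

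[21] É. É. Flanagan, Phys. Rev. D **48**, 2389 (1993).

[22] I. G. Shevtsova, Dokl. Math. **82**, 862 (2010).

[23] A. Maurer, J. Inequal. Pure Appl. Math. **4**, Art. 15 (2003).

[24] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Chap. 2.
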